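\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf E}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\arraystretch}{1.3}

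\title[Signatures for real Lie superalgebras]{Signatures of irreducible modules of real Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the signature of the invariant Hermitian form on every weight space of every irreducible finite dimensional Hermitian module of the equal rank real forms of $\g{gl}(m|n)$ and $\g{osp}(M|2n)$. We do the same for the typical modules of the exceptional Lie superalgebras. For a typical module the answer is Kac's character formula with a fourth root of unity inserted in each odd factor. For atypical modules it is given by a unitriangular matrix whose entries are products over the caps of a diagram. For $\g{gl}(m|n)$ this is the graded decomposition matrix at $q=\sqrt{-1}$.

As a consequence, we solve the super analogue of Karpelevich's signature problem for these modules: we find the unitary superalgebra that contains the image of each of them.
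\end{abstract}

\maketitle

\section{Introduction}

An irreducible finite dimensional module of a real semisimple Lie algebra has two basic invariants that depend on the real form. One is its division algebra of endomorphisms. The other is the signature of its invariant Hermitian form, when there is one, which tells us which algebra $\g u(p,q)$ contains the image. Both were computed by Karpelevich~\cite{Kar} in his study of embeddings of real simple Lie algebras. See~\cite{On} for a modern account and~\cite{KVX} for a closed formula for the signature. For infinite dimensional modules, signatures are governed by Kazhdan--Lusztig theory~\cite{Vo,Yee,ALTV}.

For real Lie superalgebras, the first invariant, called the endotype, was recently determined by Sahi, Salmasian and Serganova~\cite{SSS}. About the second we know only of the work that classifies the modules on which the form is definite; see~\cite{GZ,GPRZ,Sch}. The classical method does not carry over, for three reasons. First, it rests on a compact real form for which all modules are unitary, and Lie superalgebras have no such form. Second, the signature is no longer a value of the character, even in equal rank. Already for $\g{gl}(1|1)$, it jumps when the highest weight crosses the wall of the odd root. Third, most of the interesting modules are atypical, and for these even the character was a long-standing problem, solved in~\cite{Se,Br,GS1}.

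In the present paper we compute the signature, weight by weight, for all irreducible finite dimensional Hermitian modules of the real forms
\[
\g u(p,q|r,s),\qquad \g{osp}(p,q|2n)\ \ (pq\text{ even}),\qquad \g{osp}^*(2m|p,q),
\]
with no restriction on the atypicality. The algebras $\g{su}$ and $\g{psu}$ follow by restriction.

\subsection{Main results}
Throughout, $\zeta:=\sqrt{-1}$. Let $\g g$ be $\g{gl}(m|n)$, $\g{osp}(M|2n)$, $G(3)$, $F(4)$, or $D(2,1;\alpha)$ with $\alpha$ real, and fix a real form of equal rank (Definition~\ref{dfn:eqrank}). An irreducible finite dimensional module $L(\lambda)$ has an invariant Hermitian form exactly when its highest weight $\lambda$ is real. We take the form to be positive on the highest weight vector. The real form determines a character $\eta$ of the root lattice with values in $\{\pm1,\pm\zeta\}$ (Lemma~\ref{lem:eta}).

\begin{dfn}\label{dfn:L}
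The \emph{signature character} of $L(\lambda)$ is
\[
\bL(\lambda):=\sum_\kappa\eta(\lambda-\kappa)\,\sig\big(L(\lambda)_\kappa\big)\,e^\kappa ,
\]
where $\sig$ is the number of positive squares minus the number of negative squares.
\end{dfn}

For a Lie algebra this would be the ordinary character. In Theorem~\ref{thm:typical} we show that if $\lambda$ is typical then, with the usual notation,
\begin{equation}\label{eq:typical}
\bL(\lambda)=\frac1{D_0}\sum_{w\in W}\sgn(w)\,w\Big(e^{\lambda+\rho}\prod_{\beta\in\Delta_1^+}\big(e^{\beta/2}+\zeta\sgn(\lambda+\rho,\beta)\,e^{-\beta/2}\big)\Big).
\end{equation}
Our main result is Theorem~\ref{thm:main}, which treats all atypical modules of $\g{gl}(m|n)$ and $\g{osp}(M|2n)$. The irreducible modules of a block are labelled by cap diagrams $C$. We define explicit Weyl-type sums $\bE(\mu)$, similar to~\eqref{eq:typical}, and prove that
\[
\bE(\mu)=\sum_C d(C,\mu)\,\bS(C).
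\]
Here $\bS(C)$ is a nonzero multiple of the signature character labelled by $C$, and $d(C,\mu)$ is a product of the local factors in Table~\ref{tab:caps}. (For even $M$ there is a second identity, which separates modules conjugate under $O(M)$.) The matrix $d$ is unitriangular, so these identities determine every signature character. None of the formulas involves the real form, which enters only through $\eta$. The total signature is obtained by evaluating at $\eta$; see Corollary~\ref{cor:total}.

The proof has two parts. In Sections~\ref{sec:verma} and~\ref{sec:euler} we show that each $\bE(\mu)$ is a combination of signature characters from a single block. For this we adapt the method by which Wallach~\cite{Wa} proved unitarity of derived functor modules, using the Jantzen filtration as in~\cite{Vo}. In Sections~\ref{sec:pieri} and~\ref{sec:main} we find the coefficients by translation functors. Here we rely on the description of projective modules by Brundan~\cite{Br} and by Gruson and Serganova~\cite{GS2}. The $\bE(\mu)$ are signed analogues of the Euler characteristics of~\cite{GS1}. Examples are given in Section~\ref{sec:examples}.

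We do not treat real forms of unequal rank, atypical modules of the exceptional algebras, or the types $\mathbf Q(n)$, $\mathbf P(n)$ and Cartan.

\section{Hermitian modules and signature characters}

This section fixes notation and records how signatures behave in a category that is not semisimple. We do not distinguish a module from its parity shift. A \emph{unit} is a complex number of modulus one, and $\doteq$ means equality up to a nonzero scalar.

Let $\g h$ be a Cartan subalgebra, $\Delta=\Delta_0\cup\Delta_1$ the roots, $Q\supset Q_0$ the lattices spanned by $\Delta$ and $\Delta_0$, and $W$ the Weyl group of $\g g_0$. Put $D_0:=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2})$. Let $\g h_\R$ be the real span of the coroots, or the real diagonal matrices if $\g g=\g{gl}(m|n)$. A weight is \emph{real} if it is real on $\g h_\R$. Fix a nondegenerate even invariant form that is real on $\g h_\R$, and let $h_\gamma\in\g h_\R$ be dual to $\gamma$.

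\begin{dfn}\label{dfn:eqrank}
The real form given by an antilinear involution $\tau$ of $\g g$ has \emph{equal rank} if $\tau=-1$ on $\g h_\R$ for some choice of $\g h$.
\end{dfn}

Fix such $\tau$ and $\g h$. Put $x^*:=-\tau(x)$ for even $x$ and $x^*:=\zeta\tau(x)$ for odd $x$. Then $*$ extends to an antilinear involution of $U(\g g)$ with $(uv)^*=v^*u^*$, and $\g g_\gamma^*=\g g_{-\gamma}$. Choose $e_\gamma\in\g g_\gamma$ such that
\[
[e_\gamma,e_\gamma^*]=\sigma_\gamma h_\gamma,\qquad \sigma_\gamma=\pm1 .
\]
Note that $\sigma_{-\beta}=-\sigma_\beta$ for odd $\beta$.

A \emph{Hermitian module} is a direct sum of finite dimensional weight spaces with real weights, equipped with a nondegenerate Hermitian form such that the even and odd parts are orthogonal and $\langle xv,w\rangle=\langle v,x^*w\rangle$. Tensor products of Hermitian modules are Hermitian for the product form. For real $\lambda$, the Shapovalov form makes $L(\lambda)$ Hermitian, and it is unique up to a real scalar.

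\begin{lem}\label{lem:eta}
There is a character $\eta$ of $Q$ such that $\eta(\alpha)=\sigma_\alpha\sgn(\alpha,\alpha)$ for $\alpha\in\Delta_0$ and $\eta(\beta)=\zeta\sigma_\beta$ for $\beta\in\Delta_1$.
\end{lem}
\begin{proof}
The number $\sigma_\alpha\sgn(\alpha,\alpha)$ is $1$ for compact $\alpha$ and $-1$ for noncompact $\alpha$. It is the eigenvalue on $\g g_\alpha$ of an inner Cartan involution, so it extends to a character $\eta:Q_0\to\{\pm1\}$. Comparison with the compact form gives the following standard fact.
\begin{equation}\label{eq:even}
\parbox{0.85\textwidth}{On an irreducible finite dimensional $\g g_0$-module of real highest weight $\nu$, the invariant form is definite on each weight space $\kappa$, with sign $\eta(\nu-\kappa)$ relative to the highest one.}
\end{equation}
The form $(x,y^*)$ on $\g g_1$ is $\g g_0$-invariant and has sign $\sigma_\beta$ on $\g g_\beta$. Thus $\sigma_{\beta'}=\eta(\beta'-\beta)\sigma_\beta$ whenever $\beta,\beta'$ are weights of the same irreducible summand of $\g g_1$.

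Fix an odd root $\beta_0$. If $\g g_1$ is reducible, then $Q=Q_0\oplus\Z\beta_0$. If it is irreducible, then $Q_0$ has index two in $Q$ and $\eta(2\beta_0)=\sigma_{\beta_0}\sigma_{-\beta_0}=-1$. In both cases $\eta$ extends to $Q$ with $\eta(\beta_0)=\zeta\sigma_{\beta_0}$. The required formula then holds on the summand containing $\g g_{\beta_0}$ and on its dual, hence on $\Delta_1$.
\end{proof}

Extend $\eta$ to a unitary character of the group of all real weights. For a Hermitian module $E$ put
\[
\Sig E:=\sum_\kappa\eta(\kappa)^{-1}\sig(E_\kappa)\,e^\kappa .
\]
This is additive on orthogonal sums and multiplicative on tensor products, and $\bL(\lambda)=\eta(\lambda)\Sig L(\lambda)$. By~\eqref{eq:even}, an irreducible $\g g_0$-module $F$ of highest weight $\nu$ has
\begin{equation}\label{eq:SigF}
\Sig F=\pm\eta(\nu)^{-1}\ch F .
\end{equation}
The same holds for Levi subalgebras of $\g g_0$. In particular $\bL(\lambda)$ is $W$-invariant. The $\bL(\lambda)$ have distinct highest terms, so they are linearly independent. Let $\cW_\chi$ be the complex span of those with central character $\chi$.

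\begin{lem}\label{lem:witt}
Let $E$ be a finite dimensional Hermitian module.
\begin{itemize}
\item[\rm(i)] The summands of $E$ with distinct generalized central characters are orthogonal.
\item[\rm(ii)] $\Sig E=\sum_\lambda n_\lambda\,\eta(\lambda)^{-1}\bL(\lambda)$ for integers $n_\lambda$ with $|n_\lambda|\le[E:L(\lambda)]$ and $n_\lambda\equiv[E:L(\lambda)]\pmod 2$.
\end{itemize}
\end{lem}
\begin{proof}
Each composition factor of $E$ is its own Hermitian dual, which gives (i). For (ii), let $L\subset E$ be irreducible. If the form is nonzero on $L$, then $E=L\oplus L^\perp$. Otherwise $L^\perp/L$ is Hermitian, $\Sig E=\Sig(L^\perp/L)$, and $E/L^\perp\cong L$. Now use induction on the length.
\end{proof}

\section{Signatures of parabolic Verma modules}\label{sec:verma}

Our aim here is Proposition~\ref{prp:verma}, which provides Hermitian modules of known signature at atypical weights.

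We use two kinds of Levi subalgebra $\g l=\g h+\g t$. Either $\g t=0$, or $\g g=\g{osp}(M|2n)$ and $\g t=\g{osp}(2k+t|2k)\neq0$ is the subalgebra on the last coordinates, where $t\in\{0,1,2\}$. We call $\g t$ the \emph{tail}. Its coordinates are \emph{inner} and the others are \emph{outer}. We choose a Borel subalgebra of $\g t$ whose Weyl vector $\rho_{\g t}$ has all coordinates of absolute value $\varrho$, where $\varrho=\frac12$ if $t=1$ and $\varrho=0$ otherwise. Let $\g z$ be the space of real weights that vanish on $\g h\cap\g t$. We write $\chi_\omega$ for the central character of a highest weight module with $\lambda+\rho=\omega$.

\begin{dfn}
A weight $\mu\in\g z$ is \emph{generic} if $(\mu,\gamma)\ne0$ for all roots $\gamma$ outside $\g l$ and, when $\g t\neq0$, its outer coordinates exceed $\varrho$ in absolute value.
\end{dfn}

Let $\Omega$ be a connected component of the set of generic weights. It is convex and stable under multiplication by $s\ge1$. Choose a parabolic subalgebra $\g l\oplus\g u$ such that $(\mu,\alpha^\vee)<0$ for all $\mu\in\Omega$ and all even roots $\alpha$ of $\g u$. When $\g t\ne0$ we do this as follows. Order and sign the outer basis vectors $v_1,v_2,\dots$ so that the coordinates $c_p$ of the points of $\Omega$ satisfy $c_1<c_2<\dots<-\varrho$. The roots of $\g u$ are those whose first nonzero outer coordinate is positive.

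Let $\rho(\g u)$ be half the sum of the even roots of $\g u$ minus half the sum of the odd ones. For $\mu\in\g z$, let $M(\mu)$ be induced from the character $\mu-\rho(\g u)$ of $\g l\oplus\g u$. It has central character $\chi_{\mu+\rho_{\g t}}$ and carries the Shapovalov form.

\begin{lem}\label{lem:nondeg}
The form on $M(\mu)$ is nondegenerate for $\mu\in\Omega$.
\end{lem}
\begin{proof}
If $\g t=0$, the factors of the Shapovalov determinant are $(\mu,\beta)$ with $\beta$ isotropic, and $(\mu,\alpha^\vee)-r$ with $\alpha$ an even root of $\g u$ and $r>0$; see~\cite{Kac} and~\cite[Ch.~10]{Mu}. None of them vanishes on $\Omega$.

Let $\g t\ne0$. For $\omega=\sum a_i\eps_i+\sum b_j\delta_j$, the rational function
\[
R_\omega(z):=\prod_i(z-a_i^2)\Big/\prod_j(z-b_j^2)
\]
depends only on $\chi_\omega$. The determinant of the form on a given weight space is a polynomial in $\mu\in\g z_\C$. Where it vanishes, $M(\mu)$ has a singular vector at some depth $\nu$, taken from a finite set of nonempty sums of roots of $\g u$. Then
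\begin{equation}\label{eq:R}
R_{\mu+\rho_{\g t}}=R_{\mu+\rho_{\g t}-\nu}.
\end{equation}
The outer part of $\nu$ is nonzero, so the Casimir operator confines the solutions of~\eqref{eq:R} to an affine hyperplane. Hence every component of the zero set is a hyperplane $H$ on which~\eqref{eq:R} holds for one fixed $\nu$. We show that $H$ misses $\Omega$. Put $c_q':=c_q-\nu_q$, and let $p$ be the first index with $\nu_p\neq0$. Then $\nu_p>0$.

Suppose $c_p$ is not constant on $H$. Then $z-c_p^2$ and $z-c_p'^2$ are distinct on $H$, so each must cancel in~\eqref{eq:R} against a factor with another outer index $q$. Thus $c_p\mp c_q$ is constant on $H$, and this determines $q$ and the sign. If one of $v_p,v_q$ is of type $\eps$ and the other of type $\delta$, then $c_p=\pm c_q$ on $H$, so $H$ is the wall of an odd root. If they have the same type, then $c_p=\pm c_q'$ and $c_p'=\pm c_q$. In that case $\nu_q\ne0$, so $q>p$, and the even root $\alpha=v_p\mp v_q$ of $\g u$ has $(\mu,\alpha^\vee)=\nu_p>0$ on $H$. In both cases $H$ misses $\Omega$.

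Suppose $c_p$ is constant on $H$ and $H$ meets $\Omega$, so that $c_p<-\varrho$. The other $c_q$ are free coordinates on $H$, so $\nu_q=0$ for $q\neq p$. For each root of $\g u$, the sum of the absolute values of its inner coordinates is at most the sum of its outer coordinates. Hence all inner coordinates on both sides of~\eqref{eq:R} have absolute value at most $\varrho+\nu_p<|c_p'|$. Since also $|c_p|<|c_p'|$, the factor $z-c_p'^2$ cannot cancel. This is a contradiction.
\end{proof}

Now let $\mu,\xi\in\g z$ be such that $\mu+s\xi\in\Omega$ for all small $s>0$. For such $s$ put
\begin{equation}\label{eq:Phi}
\Phi(\mu,\xi):=\prod_{\beta\in\Delta_1,\ (\mu+s\xi,\beta)>0}\big(e^{\beta/2}+\zeta e^{-\beta/2}\big).
\end{equation}

\begin{prp}\label{prp:verma}
There is a Hermitian module $X$, which is the direct sum of the layers of a filtration of $M(\mu)$, such that
\[
\Sig X\doteq e^\mu\,\Phi(\mu,\xi)\prod_{\alpha\in\Delta_0(\g u)}\big(e^{\alpha/2}+e^{-\alpha/2}\big)^{-1}.
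\]
\end{prp}
\begin{proof}
Identify all the modules $M(\mu')$ with $U(\g u^*)$. By Lemma~\ref{lem:nondeg}, the signature on each weight space is constant for $\mu'\in\Omega$. Following~\cite{Wa}, we compute it at $s\mu'$ as $s\to\infty$. The elements $s^{-1/2}e_\gamma$ and $s^{-1/2}e_\gamma^*$, for $\gamma\in\Delta(\g u)$, act in the limit by the relations of a Weyl--Clifford algebra in which $[e_\gamma,e_\gamma^*]=\sigma_\gamma(\mu',\gamma)$. So the Gram matrix of the rescaled PBW basis tends to a diagonal matrix. Its entry for $\prod(e_\gamma^*)^{n_\gamma}$ is $\prod n_\gamma!\,(\sigma_\gamma(\mu',\gamma))^{n_\gamma}$.

In $\Sig$, each factor $e_\gamma^*$ therefore contributes $\eta(\gamma)\sigma_\gamma\sgn(\mu',\gamma)\,e^{-\gamma}$. By Lemma~\ref{lem:eta} this is $-e^{-\gamma}$ for even $\gamma$ and $\zeta\sgn(\mu',\gamma)e^{-\gamma}$ for odd $\gamma$. Hence
\[
\Sig M(\mu')\doteq e^{\mu'-\rho(\g u)}\prod_{\beta\in\Delta_1(\g u)}\big(1+\zeta\sgn(\mu',\beta)e^{-\beta}\big)\prod_{\alpha\in\Delta_0(\g u)}(1+e^{-\alpha})^{-1}.
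\]
Let $X$ be the sum of the layers of the Jantzen filtration of $M(\mu)$ along $\mu+s\xi$. The layers carry nondegenerate invariant forms, and on each weight space their signatures add up to the signature of $M(\mu+s\xi)$ for small $s>0$~\cite[\S3]{Vo}. Since $e^{\beta/2}-\zeta e^{-\beta/2}=-\zeta(e^{-\beta/2}+\zeta e^{\beta/2})$, the formula follows.
\end{proof}

\section{Signed Euler characters and typical modules}\label{sec:euler}

We keep the notation of Section~\ref{sec:verma}. Let $\rho_0(\g l)$ and $D_0(\g l)$ be the Weyl vector and the Weyl denominator of $\g l_0$. Define
\[
\cE_{\g l}(\mu,\xi):=\frac1{D_0}\sum_{w\in W}\sgn(w)\,w\big(e^{\mu+\rho_0(\g l)}\Phi(\mu,\xi)\big).
\]

\begin{thm}\label{thm:euler}
Assume that $\mu+s\xi$ is generic for small $s>0$, and that $\mu-\rho(\g u)$ is integral on the coroots of $\g g_0$. Then $\cE_{\g l}(\mu,\xi)\in\cW_\chi$, where $\chi=\chi_{\mu+\rho_{\g t}}$.
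\end{thm}
\begin{proof}
We apply the middle Zuckerman functor to the module $X$ of Proposition~\ref{prp:verma}. We recall its construction from~\cite{DV,EW} (see~\cite{Sa} for superalgebras), since we need the form explicitly. Let $\g s:=[\g g_0,\g g_0]$ and $\g m:=\g s\cap\g l$, and let $S$ be the simply connected group of $\g s$. Put $N:=|\Delta_0(\g u)|$, so that $\dim\g s/\g m=2N$.

\emph{The module.} View $\C[S]\otimes X$ as functions $f:S\to X$. Let $\g s$ act by right translation tensored with its action on $X$, and let
\[
\Gamma:=H^N(\g s,\g m;\C[S]\otimes X).
\]
The formula $(yf)(g):=(\Ad(g^{-1})y)f(g)$ defines an action of $\g g$ that commutes with this action of $\g s$. So $\g g$ acts on $\Gamma$, with central character $\chi$. On cochains, the action of $y\in\g s$ differs from left translation by a Lie derivative, which is homotopic to zero. Thus, as a $\g g_0$-module,
\[
\Gamma=\bigoplus_F F\otimes H^N(\g s,\g m;F^*\otimes X),
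\]
where $F$ runs over the irreducible $S$-modules and the centre of $\g g_0$ acts on the second factor. The cochain complex of each $F^*\otimes X$ is finite dimensional. The Casimir operator of $\g s$ has finitely many eigenvalues on $X$, so by Wigner's lemma only finitely many $F$ occur. Hence $\dim\Gamma<\infty$.

\emph{The form.} For $f,f'\in\C[S]\otimes X$, the function $\langle f(g),f'(g)\rangle$ on the real points of $S$ extends to a regular function on $S$. Projecting it to the constants gives a Hermitian form on $\C[S]\otimes X$ that is invariant under both actions. By Schur orthogonality, it is a positive multiple of the product form on each $F\otimes F^*\otimes X$. Pair $\Lambda^i(\g s/\g m)^*$ with $\Lambda^{2N-i}(\g s/\g m)^*$ by $\zeta^N\omega\wedge\bar\omega'/\mathrm{vol}$, where $\mathrm{vol}$ is a real volume form.

Together these give a perfect $\g g$-invariant pairing of cochains, Hermitian in degree $N$, for which the differential is self-adjoint up to sign (Poincar\'e duality, \cite[Ch.~I]{BW}). So in degree $N$ the coboundaries are the orthogonal complement of the cocycles. Therefore $\Gamma$ is Hermitian, and for each $F$ the $N$-th cohomology has the same signature as the space of $N$-cochains.

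\emph{The signature.} A monomial in $\Lambda^N(\g s/\g m)^*$ pairs with itself only if it contains exactly one of $\pm\alpha$ for each $\alpha\in\Delta_0(\g u)$. Replacing $\alpha$ by $-\alpha$ changes the sign of its norm. The other monomials span hyperbolic planes. Thus $\Sig\Lambda^N(\g s/\g m)^*=\pm\prod_{\alpha\in\Delta_0(\g u)}(e^\alpha-e^{-\alpha})$, and
\[
\Sig\big(\Lambda^N(\g s/\g m)^*\otimes X\big)\,D_0(\g l)\doteq e^\mu\Phi(\mu,\xi)\,D_0 .
\]
Let $\mathrm{CT}$ extract the terms that are trivial on $\g h\cap\g s$. By~\eqref{eq:SigF} for $\g l_0$ and Weyl's formula, a Hermitian $\g l_0$-module $Y$ that is a sum of finite dimensional irreducibles has $\Sig Y^{\g m}=\pm\mathrm{CT}\big(e^{\rho_0(\g l)}D_0(\g l)\Sig Y\big)$, with a sign independent of $Y$. The units in~\eqref{eq:SigF} for $F$ and $F^*$ cancel. Hence
\[
\Sig\Gamma\doteq\sum_F\ch F\cdot\mathrm{CT}\big(D_0\,\ch F^*\,e^{\mu+\rho_0(\g l)}\Phi(\mu,\xi)\big)\doteq\cE_{\g l}(\mu,\xi),
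\]
by Weyl's formula for $\g s$. Now apply Lemma~\ref{lem:witt}(ii).
\end{proof}

\begin{thm}\label{thm:typical}
Let $L(\lambda)$ be finite dimensional, with $\lambda$ real and typical. Then $\bL(\lambda)$ is given by~\eqref{eq:typical}.
\end{thm}
\begin{proof}
By~\cite{Kac}, $\mu:=\lambda+\rho$ is regular and dominant for $W$, and $L(\lambda)$ is the only finite dimensional irreducible module with its central character. So $\mu$ is generic for $\g l=\g h$, and $\cE_{\g h}(\mu,0)$ is a multiple of $\bL(\lambda)$ by Theorem~\ref{thm:euler}. The right hand side of~\eqref{eq:typical} is a unit times $\cE_{\g h}(\mu,0)$. Its highest term is $e^\lambda$, because $w\mu<\mu$ for $w\ne1$.
\end{proof}

\section{Translation of signed Euler characters}\label{sec:pieri}

From now on $\g g=\g{gl}(m|n)$, or $\g g=\g{osp}(M|2n)$ with $m=\lfloor M/2\rfloor$. We normalize $(\eps_i,\eps_i)=1=-(\delta_j,\delta_j)$. We consider only modules of $G=GL(m|n)$ or $SOSp(M|2n)$. Every atypical $L(\lambda)$ with real $\lambda$ is of this kind, after a twist by a real power of the Berezinian in the first case.

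\subsection{Weight diagrams}
The set $\mathbb T$ of \emph{positions} is $\frac{m+n+1}2+\Z$ for $\g{gl}$. For $\g{osp}$ it consists of the positive elements of $\frac M2+\Z$.

\begin{dfn}
A \emph{weight diagram} $\mu=(A,B,t,k)$ consists of finite sets $A,B\subset\mathbb T$ and integers $t\in\{0,1,2\}$ and $k\geq0$, subject to the following conditions.
\begin{itemize}
\item[(i)] For $\g{osp}$: $M=2|A|+2k+t$ and $n=|B|+k$.
\item[(ii)] For $\g{gl}$: $|A|=m$ and $|B|=n$, and by convention $t=1$ and $k=0$.
\end{itemize}
A position is marked $>$, $<$, $\times$ or $\circ$ according as it lies in $A$ only, $B$ only, both, or neither. The \emph{core} of $\mu$ consists of $t$ and the symbols $>$ and $<$. The \emph{atypicality} is $r:=|A\cap B|+k$.
\end{dfn}

We regard $\mu$ as the weight with outer $\eps$-coordinates $A$ and outer $\delta$-coordinates $B$ (or $-B$ for $\g{gl}$), for the tail $\g{osp}(2k+t|2k)$ (or $0$ for $\g{gl}$). Cores label the central characters of $G$-modules, except that a core with $t=r=0$ corresponds to two of them~\cite[\S4]{GS2}. Let $\cW_K$ be the sum of the spaces $\cW_\chi$ with core $K$.

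Put $x_i:=e^{\eps_i}$. Put $y_j:=e^{\delta_j}$ for $\g{osp}$ and $y_j:=e^{-\delta_j}$ for $\g{gl}$. Define
\[
f_\pm(x,y):=\begin{cases}
(xy)^{1/2}\pm\zeta(xy)^{-1/2}&\text{for }\g{gl},\\
(x\mp x^{-1})+\zeta(y\pm y^{-1})&\text{for }\g{osp}.
\end{cases}
\]
Up to a unit, $f_+(x_i,y_j)$ is the part of~\eqref{eq:Phi} that involves both $\eps_i$ and $\delta_j$ when the position of $\eps_i$ is the larger, and $f_-(x_i,y_j)$ is that part when it is the smaller. Inner coordinates count as position $0$. For odd $M$, the root $-\delta_j$ contributes $o(y_j):=y_j^{-1/2}+\zeta y_j^{1/2}$. In all other cases put $o:=1$.

For even $M$ let $\widetilde W$ be the group of all signed permutations of the $\eps_i$ and of the $\delta_j$. We extend $\sgn$ to $\widetilde W$ by giving the sign change of an $\eps_i$ a value $\varsigma=\pm1$. We take $\varsigma=1$ unless stated otherwise. In all other cases $\widetilde W:=W$. Define
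\begin{align*}
I_af&:=\frac1{|\widetilde W'|D_0}\sum_{w\in\widetilde W}\sgn(w)\,w\Big(x_1^a\prod_jf_+(x_1,y_j)\,D_0'f\Big),\\
J_bf&:=\frac1{|\widetilde W'|D_0}\sum_{w\in\widetilde W}\sgn(w)\,w\Big(y_1^b\,o(y_1)\prod_if_-(x_i,y_1)\,D_0'f\Big).
\end{align*}
Here $f$, $\widetilde W'$ and $D_0'$ belong to the smaller algebra without the variable $x_1$, respectively $y_1$. Antisymmetry and the identity $(x+\zeta y^{-1})f_-=(x-\zeta y^{-1})f_+$ give
\begin{equation}\label{eq:rel}
\begin{gathered}
I_aI_{a'}=-I_{a'}I_a,\qquad J_bJ_{b'}=-J_{b'}J_b,\\
J_bI_{a+1}+\zeta J_{b-1}I_a=I_{a+1}J_b-\zeta I_aJ_{b-1}.
\end{gathered}
\end{equation}

Given $\mu$, write the letters $I_a$ ($a\in A$) and $J_b$ ($b\in B$) in decreasing order of their indices, with $I_c$ to the left of $J_c$. Let $[\mu]$ be the result of applying this \emph{ordered word} to the constant $1$ of the tail. When $t=k=0$, let $[\mu]'$ be defined in the same way with $\varsigma=-1$.

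\begin{lem}\label{lem:inblock}
If $\mu$ has core $K$, then $[\mu]$ and $[\mu]'$ lie in $\cW_K$.
\end{lem}
\begin{proof}
Take $\xi=\sum\eps_i$ for $\g{gl}$, and $\xi=2\sum\eps_i+\sum\delta_j$, summed over outer indices, for $\g{osp}$. Composing the antisymmetrizations gives $[\mu]\doteq\cE_{\g l}(\mu,\xi)$, except when $t=k=0$. In that case $[\mu]$ and $[\mu]'$ are, up to a common scalar, the sum and the difference of two such expressions, for the two signs of the last $\eps$-coordinate. Theorem~\ref{thm:euler} applies to all of them.
\end{proof}

We normalize these functions by setting $\bE(\mu):=\zeta^{-\ell(\mu)}[\mu]$ and $\bE'(\mu):=\zeta^{-\ell(\mu)}[\mu]'$, where
\[
\ell(\mu):=\sum_{c\in A\cap B}\big(\#\{<\text{ left of }c\}-\#\{>\text{ left of }c\}\big)-\begin{cases}k(k+1)/2&\text{if }t\le1,\\ k(k-1)/2&\text{if }t=2.\end{cases}
\]

\subsection{Tensoring with the natural module}
Let $V$ be the natural module for $\g{osp}$, and the sum of the natural module and its dual for $\g{gl}$. Let $T_{K\to K'}$ be the functor that tensors a module of core $K$ with $V$ and projects to the core $K'$. It is biadjoint to $T_{K'\to K}$. For $\g{gl}$, only one summand of $V$ contributes to it.

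If $v$ has weight $\kappa$ and $e_\beta v=0$ for an odd root $\beta$, then $e_\beta^*v$ has norm $\sigma_\beta(\kappa,\beta)\langle v,v\rangle$. It follows that, up to a unit on each summand, $\Sig V$ equals
\[
\bV:=\sum_iX_i+\zeta\sum_jY_j\quad(+\,1\text{ if $M$ is odd}),
\]
where $X_i:=x_i+x_i^{-1}$ and $Y_j:=y_j+y_j^{-1}$. Let $\theta_{K\to K'}:\cW_K\to\cW_{K'}$ be multiplication by $\bV$ followed by projection. By Lemma~\ref{lem:witt}(i), for every finite dimensional Hermitian module $E$ of core $K$,
\begin{equation}\label{eq:theta}
\theta_{K\to K'}\Sig E=(\text{a unit})\cdot\Sig T_{K\to K'}E .
\end{equation}

For $\g{osp}$, let $c_0$ be the lowest position. We write $[\,\star,t,k]$ for $[\mu]$ when $\mu$ has the symbol $\star$ at $c_0$, the other positions being fixed. Terms with $k<0$ are omitted, and $e_k:=1+(-1)^k$.

\begin{lem}\label{lem:pieri}
The product $\bV[\mu]$ is the sum of the following terms.
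\begin{itemize}
\item[\rm(i)] The terms $[\mu']$, where $\mu'$ is obtained by moving one letter to a neighbouring position that does not carry the same letter. The coefficient is $1$ for $I$ and $\zeta$ for $J$. It is multiplied by $-1$ if an $I$ moves down from a position carrying a $J$, or a $J$ moves down to a position carrying an $I$.
\item[\rm(ii)] For $\g{osp}$, the boundary terms in Table~\ref{tab:boundary}.
\end{itemize}
The product $\bV[\mu]'$ is given by {\rm(i)} alone.
\end{lem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|}
\hline
$\star$ & $t=1$ & $t=2$ & $t=0$\\ \hline
$\circ$ & $(-1)^k[\circ,1,k]+\zeta^{-k}[\times,1,k-1]$ & $[>,0,k]$ & $\zeta^{1-k}[<,2,k-1]$\\ \hline
$>$ & $0$ & $0$ & $e_k[\circ,2,k]+\zeta^{1-k}[\times,2,k-1]$\\ \hline
$<$ & $0$ & $[\times,0,k]+\zeta^ke_k[\circ,0,k+1]$ & $0$\\ \hline
$\times$ & $(-1)^k[\times,1,k]$ & $\zeta^ke_k[>,0,k+1]$ & $-e_k[<,2,k]$\\ \hline
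\end{tabular}
\vspace{2mm}
\caption{Boundary terms of $\bV\cdot[\,\star,t,k]$.}\label{tab:boundary}
\end{table}

\begin{proof}
Since $\bV$ is $\widetilde W$-invariant,
\[
\bV I_a=I_{a+1}+I_{a-1}+I_a\bV,\qquad \bV J_b=\zeta J_{b+1}+\zeta J_{b-1}+J_b\bV,
\]
where on the right $\bV$ belongs to the smaller algebra. So $\bV[\mu]$ is the sum over all shifts of one index by $\pm1$, plus the word applied to the function $\bV$ of the tail. A shifted word is ordered or zero except in two cases, in each of which two terms combine by~\eqref{eq:rel}:
\begin{align*}
J_{c+1}I_c&\rightsquigarrow J_{c+1}I_{c+1}+\zeta J_cI_c=I_{c+1}J_{c+1}-\zeta I_cJ_c,\\
I_cJ_c&\rightsquigarrow I_{c-1}J_c+\zeta I_cJ_{c+1}=\zeta J_{c+1}I_c-J_cI_{c-1}.
\end{align*}
The words so obtained are ordered or zero. This gives (i). What remains for $\g{osp}$ are the terms with an index $c_0-1$ and the term from the tail. They are evaluated in Appendix~\ref{app}.
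\end{proof}

\begin{prp}\label{prp:moves}
Write $\theta=\theta_{K\to K'}$. Below, $u$ is a unit that depends only on $K$ and $K'$.
\begin{itemize}
\item[\rm(a)] Let $K'$ be obtained by moving a core symbol one step to the right, to a non-core position. Then $\theta\bE(\mu)=u\bE(\mu')$, where $\mu'$ is $\mu$ with these two positions exchanged.
\item[\rm(b)] Let $K'$ be obtained by writing $<\,>$ on two adjacent non-core positions, and let $\mu'$ be obtained from $\mu$ in the same way. Then $\theta\bE(\mu)$ is $u\bE(\mu')$ if $\mu$ has $\times\,\circ$ there, $u\zeta\bE(\mu')$ if it has $\circ\,\times$, and $0$ otherwise.
\item[\rm(c)] Let $\g g=\g{osp}$ and $t\ne0$, and let $c_0$ be a non-core position. If $t=1$ put $\Theta:=\theta_{K\to K}$. If $t=2$ put $\Theta:=\theta_{K'\to K}\theta_{K\to K'}-1$, where $K'$ has $t=0$ and an extra $>$ at $c_0$. Then
\[
\Theta\bE[\circ,t,k]=(-1)^k\bE[\circ,t,k]+\bE[\times,t,k-1],\quad
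\Theta\bE[\times,t,k]=(-1)^k\bE[\times,t,k].
\]
In particular $\Theta^2\bE(\mu)=\bE(\mu)$.
\item[\rm(d)] Let $t=0$, let $c_0$ be a non-core position, and let $K'$ have $t=2$ and an extra $<$ at $c_0$. Then
\[
\theta\bE[\circ,0,k]=u\bE[<,2,k-1],\qquad\theta\bE[\times,0,k]=u\zeta e_k\bE[<,2,k].
\]
\end{itemize}
The functions $\bE'(\mu)$ satisfy {\rm(a)} and {\rm(b)}, and are killed by $\theta$ in {\rm(d)}.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:inblock}, $\theta$ selects the terms of Lemma~\ref{lem:pieri} with core $K'$.

(a) A $>$ passes a $\circ$ with coefficient $1$. It passes a $\times$ with coefficient $-\zeta$, and $\ell$ goes up by one. So $u=1$. A $<$ passes a $\circ$ with coefficient $\zeta$. It passes a $\times$ with coefficient $-1$, and $\ell$ goes down by one. So $u=\zeta$.

(b) The coefficients are $1$ and $\zeta$, and $\ell(\mu)-\ell(\mu')$ depends only on $K$.

(c) For $t=2$, Table~\ref{tab:boundary} and $e_ke_{k+1}=0$ give
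\[
\Theta[\circ,2,k]=(-1)^k[\circ,2,k]+\zeta^{1-k}[\times,2,k-1],\quad\Theta[\times,2,k]=(-1)^k[\times,2,k].
\]
The normalization absorbs the factor $\zeta^{1-k}$, and the factor $\zeta^{-k}$ when $t=1$.

(d) The new $<$ raises $\ell$ by one for each cross to its right. So $\ell$ goes up by $(r-k)+(2k-1)$ in the first formula and by $(r-k-1)+k$ in the second. The coefficients $\zeta^{1-k}$ and $-e_k$ become $\zeta^r$ and $\zeta^{r+1}e_k$.
\end{proof}

\section{Computing $\bL(\lambda)$ for $\g{gl}(m|n)$ and $\g{osp}(M|2n)$}\label{sec:main}

\subsection{Cap diagrams}
Fix a core $K$ of atypicality $r$. The \emph{sites} are the non-core positions, together with $0$ when $t=0$.

\begin{dfn}
A \emph{cap diagram} $C$ consists of $r$ non-crossing caps joining distinct sites, such that no \emph{free} site (one that is not an end of a cap) lies under a cap. A cap with left end $0$ is called the \emph{zero cap}. Any other cap may be \emph{dotted}, provided that it is not under another cap and no free site lies to its left. The remaining caps are \emph{plain}. If $t=0$ and the site $0$ is free, then $C$ also carries a sign $\pm$.
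\end{dfn}

For $\g{gl}$ all caps are plain. Let $\mu(C)$ be the weight diagram with crosses at the left ends of the plain caps, where $k$ is the number of other caps. Apart from the sign, $C\mapsto\mu(C)$ is a bijection. To invert it, join each cross to the nearest available site on its right, starting from the rightmost cross. Then join the first $2k$ remaining sites in consecutive pairs.

We now recall the description of projective modules. For a weight diagram with $k=0$, viewed as a dominant weight, let
\[
E(\mu):=D_0^{-1}\prod_{\beta\in\Delta_1^+}(e^{\beta/2}+e^{-\beta/2})\sum_{w\in W}\sgn(w)e^{w\mu}.
\]
When $t=0$ there are two such characters $E_\pm(\mu)$, according to the sign of the last $\eps$-coordinate. For a cap diagram $C$ put
\[
p(C):=\sum_\mu(-1)^{\#\{\text{dotted caps with the cross at the left end}\}}E(\mu).
\]
The sum is over all ways of putting a cross at one end of each cap, never at $0$. When $t=0$, we read $E$ as $E_\pm$ if $C$ has the sign $\pm$, and as $E_++E_-$ if $C$ has a zero cap. Thus $p(C)$ always has $2^r$ terms.

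\begin{thm}[Brundan; Gruson--Serganova]\label{thm:GS}
The indecomposable projective $G$-modules $P(C)$ with core $K$ are labelled by the cap diagrams, so that $\ch P(C)=p(C)$. For projective $P$ and $P'$, $\dim\Hom(P,P')$ is the scalar product of their characters, where the $E(\mu)$ (or the $E_\pm(\mu)$) are orthonormal.
\end{thm}

The first assertion restates \cite[Prop.~2 and Thms.~2--4]{GS2}, where dotted caps appear as coloured crosses; see also~\cite{ES}. The second follows from the reciprocity law \cite[Thm.~1]{GS2}. Let $L(C)$ be the head of $P(C)$, and let $\bL(C)$ be its signature character.

\begin{dfn}
Let $\mu$ be a weight diagram with core $K$. Suppose that every cross of $\mu$ is at an end of a cap of $C$. Then $d(C,\mu)$ is the product, over the caps of $C$, of the factors in Table~\ref{tab:caps}. Otherwise $d(C,\mu):=0$.
\end{dfn}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
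\hline
crosses at & left end only & right end only & neither end & both ends\\ \hline
plain cap & $1$ & $\zeta$ & $0$ & $0$\\ \hline
dotted cap & $(-1)^j$ & $(-1)^j\zeta$ & $1$ & $0$\\ \hline
zero cap & -- & $(1+(-1)^j)\zeta$ & $1$ & --\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Local factors. Here $j$ is the number of dotted caps, to the right of the given cap, that have no cross at either end.}\label{tab:caps}
\end{table}

\begin{thm}\label{thm:main}
Let $\g g=\g{gl}(m|n)$ or $\g{osp}(M|2n)$, with any real form of equal rank, and let $K$ be a core. There are nonzero multiples $\bS(C)$ of the signature characters $\bL(C)$ such that, for all weight diagrams $\mu$ with core $K$,
\begin{equation}\label{eq:main}
\bE(\mu)=\sum_Cd(C,\mu)\,\bS(C),
\end{equation}
and, when $t=k=0$,
\begin{equation}\label{eq:main2}
\bE'(\mu)=\sum_{C\text{ with a sign}}\sgn(C)\,d(C,\mu)\,\bS(C).
\end{equation}
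\end{thm}

\begin{rmk}
These identities determine $\bL(C)$. We have $d(C,\mu(C))=1$. If $d(C,\mu)\ne0$ and $\mu\neq\mu(C)$, then the positions of the crosses have a larger sum in $\mu$ than in $\mu(C)$. So~\eqref{eq:main} is a unitriangular system for the $\bS(C)$, in which two diagrams that differ only by the sign enter through their sum. Likewise~\eqref{eq:main2} gives their difference. Dividing $\bS(C)$ by its highest coefficient gives $\bL(C)$, and the highest exponent is the highest weight of $L(C)$.

For $\g{osp}$, each $\bS(C)$ is a finite combination of the $\bE(\mu)$ and $\bE'(\mu)$. For $\g{gl}$ it is a series in which every weight receives finitely many contributions. In that case $d$ is the graded decomposition matrix of~\cite{Br,BS} at $q=\zeta$, so its inverse is the matrix of Kazhdan--Lusztig polynomials of~\cite[\S5]{BS} at $-\zeta$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}
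Each case of Proposition~\ref{prp:moves} corresponds to a move $C\mapsto C'$ on cap diagrams:
\begin{itemize}
\item[(a)] move a core symbol one step to the right, exchanging it with a site;
\item[(b)] replace a plain cap with adjacent ends by $<\,>$;
\item[(c)] remove the dot from a cap joining $c_0$ and $c_0+1$;
\item[(d)] replace a zero cap joining $0$ and $1$ by a $<$ at $1$, changing $t$ to $2$.
\end{itemize}

\begin{lem}\label{lem:proj}
In case {\rm(c)} with $t=2$, the functor $T_{K'\to K}T_{K\to K'}$ maps both $P(C)$ and $P(C')$ to $P(C)\oplus P(C')$. In all other cases $T_{K'\to K}P(C')\cong P(C)$, where $K'$ is the core of $C'$.
\end{lem}
\begin{proof}
Multiplying $E(\mu)$ by $\ch V$ adds the weights of $V$ to $\mu$, and singular weights give zero. In cases (a), (b) and (d), this shows directly that $T_{K'\to K}$ sends $p(C')$ to $p(C)$. In case (c), let $\Sigma$ be the operator that multiplies $E(\mu)$ by $-1$ if $\mu$ has a cross at $c_0$, and by $1$ otherwise. It exchanges $p(C)$ and $p(C')$. The same rule shows that $T_{K\to K}$ acts as $\Sigma$ when $t=1$, and that $T_{K'\to K}T_{K\to K'}$ acts as $1+\Sigma$ when $t=2$.

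By Theorem~\ref{thm:GS}, every indecomposable projective with core $K$ has $\dim\End=2^r$. A projective with character $p(C)$ also has $\dim\End=2^r$. So it is indecomposable, and equals $P(C)$.

A projective with character $p(C)+p(C')$ has $\dim\End=2^{r+1}$, so it is $P(D)\oplus P(D')$ for some $D,D'$. Since $p(C)+p(C')$ is divisible by $2$, the diagrams $D$ and $D'$ have the same caps and differ only in their dots. All terms of the sum have a cross at $c_0+1$. This forces $D$ and $D'$ to differ in exactly one dot, on a cap with right end $c_0+1$. The terms then determine the other caps and their dots. Hence $\{D,D'\}=\{C,C'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_C$ be the linear functional on $\cW_K$ that extracts the coefficient of $\bL(C)$. Let $\cW_K^\circ$ be the span of the $\bE(\mu)$ and $\bE'(\mu)$. We prove the following claim: some nonzero multiple $\psi_C$ of $\phi_C|_{\cW_K^\circ}$ satisfies
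\[
\psi_C(\bE(\mu))=d(C,\mu),\qquad\psi_C(\bE'(\mu))=\sgn(C)\,d(C,\mu),
\]
where $\sgn(C):=0$ if $C$ has no sign. By Lemma~\ref{lem:inblock}, this is the theorem. For $r=0$ the claim follows from Theorem~\ref{thm:typical}. We show that the claim for $C'$ implies the claim for $C$, for each of the moves (a)--(d).

First exclude case (c) with $t=2$. By Lemma~\ref{lem:proj} and adjunction, $[T_{K\to K'}L:L(C')]$ is $1$ for $L=L(C)$ and $0$ for every other irreducible $L$ with core $K$. So~\eqref{eq:theta} and Lemma~\ref{lem:witt}(ii) give
\[
\phi_{C'}\circ\theta_{K\to K'}\doteq\phi_C .
\]
It remains to evaluate $\psi_{C'}\circ\theta_{K\to K'}$ by Proposition~\ref{prp:moves}. In case (a) the local factors are unchanged. In case (b) we obtain the factors $1$ and $\zeta$ of a plain cap. In case (d) we obtain the factors $1$ and $\zeta e_k$ of the zero cap, and in the second of these $k=j$ whenever the value is nonzero. The values on the $\bE'(\mu)$ follow from the last sentence of that proposition.

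In case (c), let $w$ be the product of the factors of the other caps. Suppose $\mu$ has $\times\,\circ$, $\circ\,\times$, $\circ\,\circ$ or $\times\,\times$ at $c_0,c_0+1$. Then $\psi_{C'}(\Theta\bE(\mu))$ equals, respectively,
\[
(-1)^kw,\qquad(-1)^k\zeta w,\qquad w,\qquad0 .
\]
In the first two cases $k=j$ whenever $w\neq0$. Thus
\begin{equation}\label{eq:dot}
\psi_{C'}(\Theta\bE(\mu))=d(C,\mu).
\end{equation}
This finishes case (c) with $t=1$.

Now take case (c) with $t=2$, and put $\psi:=\psi_{C'}\circ\Theta$. By Lemma~\ref{lem:proj}, \eqref{eq:theta} and Lemma~\ref{lem:witt}(ii),
\[
\phi_{C'}\circ(1+\Theta)=u_1\phi_{C'}+u_2\phi_C,\qquad\phi_C\circ(1+\Theta)=u_3\phi_{C'}+u_4\phi_C
\]
for some units $u_i$. By~\eqref{eq:dot}, $\psi$ and $\psi_{C'}$ are linearly independent. The first identity shows that they span the same plane as the restrictions of $\phi_C$ and $\phi_{C'}$ to $\cW_K^\circ$. Since $\Theta^2=1$ on $\cW^\circ_K$, composition with $\Theta$ exchanges $\psi$ and $\psi_{C'}$. So $1+\Theta$ has trace $2$ on this plane. Hence $u_1+u_4=2$, which forces $u_1=1$. Thus $\phi_{C'}\circ\Theta=u_2\phi_C$, and the claim for $C$ follows from~\eqref{eq:dot}.

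Finally, we use induction on $r$ and then on the number of dotted caps. By moves (a) we bring all core symbols to the right of all caps. If there is a plain cap, then an innermost one has adjacent ends, and (b) applies. Otherwise the leftmost cap joins the two lowest sites, and (c) or (d) applies.
\end{proof}

\begin{cor}\label{cor:total}
Write $\bL(\lambda)=\sum_\kappa c_\kappa e^\kappa$, as given by Theorem~\ref{thm:typical} or Theorem~\ref{thm:main}, and take the highest weight vector to be even. Then the real form acts on $L(\lambda)$ through $\g u(p_0,q_0|p_1,q_1)$, where $p_0+q_0$ and $p_1+q_1$ are the dimensions of the even and odd parts, and
\[
(p_0-q_0)\pm(p_1-q_1)=\sum_\kappa c_\kappa\,\eta(\kappa-\lambda)^{\pm1}.
\]
\end{cor}
\begin{proof}
This follows from Definition~\ref{dfn:L}, since $\eta^2$ is the parity character of $Q$.
\end{proof}

\section{Examples of explicit computations of signatures}\label{sec:examples}

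\begin{ex}
Let $\g g=\g{gl}(2|2)$, and let $\mu=\rho$, which has two adjacent crosses. Three cap diagrams contribute to~\eqref{eq:main}, with factors $1$, $\zeta$ and $\zeta^2$. The first and last are the one dimensional modules $1$ and $\mathrm{Ber}^{-2}$. Expanding $\bE(\mu)$ gives
\[
\bE(\mu)\doteq1+\mathrm{Ber}^{-1}\big(A_x-A_y+\zeta U\big)-\mathrm{Ber}^{-2},
\]
where $A_x$ and $A_y$ are the adjoint characters of the two copies of $\g{sl}(2)$, and $U=\ch\g g_1$. The middle term is the signature character of a twist of the adjoint module $\g{psl}(2|2)$, up to a unit.
\end{ex}

\begin{ex}
Consider the principal block of $\g{osp}(3|2)$. Let $C_0$ be the dotted cap on $\frac12,\frac32$, and for $i\ge1$ let $C_i$ be the plain cap on $i-\frac12,i+\frac12$. Put $\bE_i:=\bE(\mu(C_i))$ and $\bS_i:=\bS(C_i)$. Theorem~\ref{thm:main} reads
\[
\bE_0=\bS_0,\qquad\bE_1=\bS_1+\bS_0,\qquad\bE_2=\bS_2+\zeta\bS_1+\zeta\bS_0,
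\]
and $\bE_i=\bS_i+\zeta\bS_{i-1}$ for $i\geq3$. Without $\bE_0$, which has a tail, we could not separate $\bS_0$ from $\bS_1$.

Let $a_d$ and $b_d$ be the $d$-dimensional irreducible characters of $\g{so}(3)$ and $\g{sp}(2)$. From the definitions,
\[
\bE_0=\zeta,\qquad\bE_1=\zeta(a_3+\zeta b_2+1),\qquad\bE_2=(a_5-1+\zeta a_3b_2)(1+\zeta b_2).
\]
So $\bS_0=\zeta$ and $\bS_1=\zeta\bV$, as expected for the trivial and natural modules, and
\[
\bS_2=a_5-a_3b_3+\zeta b_2(a_5+a_3).
\]
The module $L(C_2)$ has dimension $14|16$. For $\g{osp}(3,0|2)$ we have $\eta(\eps)=1$ and $\eta(\delta)=\pm\zeta$, and Corollary~\ref{cor:total} gives the signature $(11,3|8,8)$. For $\g{osp}(2,1|2)$ we have $\eta(\eps)=-1$, and the signature is $(7,7|8,8)$.
\end{ex}

\appendix
\section{The boundary terms in Lemma~\ref{lem:pieri}}\label{app}

Let $1^t_k$ be the constant $1$ of $\g{osp}(2k+t|2k)$, and abbreviate it to $1$. The boundary terms are obtained by applying the letters at positions above $c_0$ to the following functions:
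\begin{equation}\label{eq:bd}
\begin{aligned}
\beta_\circ&:=\bV\cdot1, &\beta_>&:=I_{c_0-1}1+I_{c_0}\beta_\circ,\\
\beta_<&:=\zeta J_{c_0-1}1+J_{c_0}\beta_\circ,\qquad &\beta_\times&:=-J_{c_0}I_{c_0-1}1+I_{c_0}\beta_<.
\end{aligned}
\end{equation}
To evaluate $I_a1$ and $J_b1$, put $g(x):=x^a\prod_jf_+(x,y_j)$ and $h(y):=y^bo(y)\prod_if_-(x_i,y)$. Then
\[
I_a1=\sum_i\frac{G(X_i)}{\prod_{i'\ne i}(X_i-X_{i'})},\qquad J_b1=\sum_j\frac{H(Y_j)}{\prod_{j'\ne j}(Y_j-Y_{j'})},
\]
where the polynomials $G$ and $H$ are given by
\[
G(x+x^{-1})=\begin{cases}\dfrac{g(x)-g(x^{-1})}{x^{1/2}-x^{-1/2}}&M\text{ odd},\\[2mm] g(x)+g(x^{-1})&M\text{ even},\end{cases}
\qquad H(y+y^{-1})=\frac{h(y)-h(y^{-1})}{y-y^{-1}}.
\]
By Lagrange interpolation, such a sum over $l$ variables $Z_i$, for a polynomial $p_lZ^l+p_{l-1}Z^{l-1}+\cdots$, equals $p_l\sum Z_i+p_{l-1}$. So only the two top coefficients of $G$ and $H$ are needed.

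\emph{Odd $M$.} Here $c_0=\frac12$. Reading off the top coefficients gives
\[
I_{1/2}1^1_k=1,\quad I_{-1/2}1^1_k=-(-1)^k,\quad J_{1/2}1^1_k=\zeta^{k+1},\quad J_{-1/2}1^1_k=-(-\zeta)^k .
\]
Let $k\ge1$. For $I_{1/2}$ applied to the constant $1$ of $\g{osp}(2k-1|2k)$, and for $J_{1/2}$ applied to the constant $1$ of $\g{osp}(2k+1|2k-2)$, we find respectively
\begin{align*}
G(X)&=X^k+\Big(\zeta\sum Y_j+1-(-1)^k\Big)X^{k-1}+\cdots,\\
H(Y)&=\zeta^{k+1}Y^k+\zeta^k\Big(\sum X_i+1-(-1)^k\Big)Y^{k-1}+\cdots.
\end{align*}
Hence
\[
I_{1/2}J_{1/2}1^1_{k-1}=J_{1/2}I_{1/2}1^1_{k-1}=\zeta^k\big(\bV-(-1)^k\big)1^1_k .
\]
This gives $\beta_\circ=(-1)^k1^1_k+\zeta^{-k}I_{1/2}J_{1/2}1^1_{k-1}$; for $k=0$ the second term is absent, as $\bV=1$. Substituting in~\eqref{eq:bd} and using $I_{1/2}^2=J_{1/2}^2=0$, we get $\beta_>=\beta_<=0$ and $\beta_\times=(-1)^kI_{1/2}J_{1/2}1^1_k$. This is the column $t=1$ of Table~\ref{tab:boundary}.

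\emph{Even $M$.} Here $c_0=1$. The top coefficients give
\begin{align*}
I_01^0_k&=e_k1^2_k,& J_01^0_k&=0,& I_11^0_k&=\bV1^2_k,\\
I_01^2_k&=0,& J_01^2_k&=\zeta^{k+1}e_k1^0_{k+1},& J_11^2_k&=\zeta^k\bV1^0_{k+1},
\end{align*}
and $\bV1^0_0=0$. For $t=0$, the four entries follow at once from~\eqref{eq:bd} and $J_1^2=0$. For $t=2$, we get $\beta_\circ=I_11^0_k$ and $\beta_>=0$. The relation $J_1I_1+\zeta J_0I_0=I_1J_1-\zeta I_0J_0$ from~\eqref{eq:rel}, applied to $1_k^0$, gives
\[
\beta_<=I_1J_11^0_k+\zeta(1-e_k)J_01^2_k=I_1J_11^0_k+\zeta^ke_k1^0_{k+1}.
\]
Hence $\beta_\times=\zeta^ke_kI_11^0_{k+1}$.

Finally, for $\varsigma=-1$ and $t=k=0$, antisymmetry gives $I_01=J_01=0$, and $\bV1=0$. So all the functions in~\eqref{eq:bd} vanish. \qed

\end{document}
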